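\documentclass[reqno,12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ab}{\mathbf a}
\newcommand{\cb}{\mathbf a^*}
\newcommand{\af}{\mathbf b}
\newcommand{\cf}{\mathbf b^*}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\wf}{\omega_{\mathrm f}}
\newcommand{\mb}{m_{\mathrm b}}
\newcommand{\mf}{m_{\mathrm f}}
\newcommand{\HI}{H_{\mathrm I}}
\newcommand{\scrH}{\mathcal H}
\newcommand{\scrK}{\mathcal K}
\newcommand{\scrS}{\mathcal S}
\newcommand{\scrF}{\mathcal F}
\newcommand{\scrD}{\mathcal D}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
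\newtheorem{Hypothesis}[Th]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rk}[Th]{Remark}

\title{Ultraviolet Renormalisation of a Quantum Field Toy Model by Momentum Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{center}
\textbf{Abstract}
\end{center}
Alvarez and M\o ller studied a spatially cut off model of Yukawa type with scalar fermions, whose interaction kernels behave like $|q|^{-p}$ in the boson momentum $q\in\RR^d$. They proved that for $p>\frac d2-1$, and at any coupling strength, the Hamiltonian minus its ground state energy has a norm resolvent limit as the ultraviolet cutoff is removed. We give a short proof of this theorem. The Hamiltonian is assembled from momentum shells, starting with the highest, and one resolvent inequality controls the addition of each shell. No perturbation series is resummed and no counter-term is computed. The proof also shows that the resolvent is Lipschitz continuous in the kernels, uniformly in the cutoff.

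\section{Introduction and Main Result}

A quantum field Hamiltonian is usually first defined with an ultraviolet cutoff, and one then asks whether it has a limit when the cutoff is removed. In favourable cases it is enough to subtract a divergent constant, the self-energy. The Nelson model \cite{Nelson} and the van Hove model \cite{Der} are the classical examples. As the interaction becomes more singular, more orders of perturbation theory contribute to the divergence, and constructions that identify each contribution become correspondingly more involved. See \cite{Lampart} for polaron models.

Alvarez and M\o ller met this difficulty in a model of one boson field and one fermion field with no conserved particle number. They removed the cutoff for $p>\frac d2-\frac34$ in \cite{AM1} and for $p>\frac d2-1$ in \cite{AM2}. Both papers reorder the Neumann series of the resolvent, following Hepp \cite{Hepp} and Eckmann \cite{Eckmann}. To reach the full range, \cite{AM2} introduces counter-terms of arbitrarily high order, a calculus of signature strings, and estimates for several classes of Wick monomials. We know of no other proof in that range.

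The purpose of this paper is to prove the main theorem of \cite{AM2} by elementary operator theory. The idea is the following. The free Hamiltonian of the particles with momentum above $\mu$ has a spectral gap of size $\mu$. The interaction of the bosons with momentum between $\mu$ and $\rho\mu$ has size at most $(\rho\mu)^s$, up to a constant, and $p>\frac d2-1$ allows us to take $s<1$. Because of the spatial cutoff, this interaction involves no fermions of momentum much below $\mu$. So if we add such shells from the top down, each step is a small perturbation of an operator with a simple ground state and a gap, until only a bounded region of momenta is left. We run this procedure for two cutoffs at once, subtracting the ground state energies after each step. One step multiplies the distance between the two Hamiltonians by at most a numerical constant, \emph{independent of $\rho$}. Meanwhile the bound on the interaction, relative to the gap, drops by the factor $\rho^{1-s}$ from each shell to the one above it. For large $\rho$ the errors therefore form a convergent geometric series.

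Slicing momentum space and solving the highest slice first is an idea of Wilson \cite{Wilson65,Wilson70}, who used it to renormalize truncated fixed source models. Perturbation theory iterated over shells, with the gap controlled at every step, was developed by Pizzo \cite{Pizzo} for the infrared problem. Bachmann, Deckert and Pizzo \cite{BDP} applied it to the ultraviolet problem of the Nelson model. There the shells are added upwards, at small coupling, after the self-energy has been extracted by the Gross transformation. What we add to these ideas is a comparison estimate, Lemma~\ref{lem-scale} together with Proposition~\ref{prop-step}, which requires no knowledge of the self-energy.

\subsection{The model}

Let $d\geq1$. The Hilbert space is
\[
\scrH=\scrF_{\mathrm b}\bigl(L^2(\RR^d)\bigr)\otimes\scrF_{\mathrm f}\bigl(L^2(\RR^d)\bigr),
\]
where the first Fock space is symmetric and the second is antisymmetric. The boson operators $\ab(q),\cb(q)$ obey the canonical commutation relations, the fermion operators $\af(k),\cf(k)$ obey the canonical anti-commutation relations, and the two families commute with each other. Given masses $\mb,\mf>0$, put $\wb(q)=\sqrt{q^2+\mb^2}$, $\wf(k)=\sqrt{k^2+\mf^2}$ and
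\[
H_0=\int\wb(q)\cb(q)\ab(q)\,dq+\int\wf(k)\cf(k)\af(k)\,dk .
\]
By a \emph{kernel} we mean a pair $G=(G^{(1)},G^{(2)})$ of functions in $L^2(\RR^d\times\RR^d)$. It determines the interaction
\begin{equation}\label{interaction}
\begin{aligned}
\HI(G)=\int\Bigl(&G^{(1)}(k,q)\cf(k)\ab(q)+\overline{G^{(1)}(k,q)}\af(k)\cb(q)\\
&+G^{(2)}(k,q)\cf(k)\cb(q)+\overline{G^{(2)}(k,q)}\af(k)\ab(q)\Bigr)\,dk\,dq .
\end{aligned}
\end{equation}
By Lemma~\ref{lem-basic}, $\HI(G)$ is infinitesimally $H_0$-bounded. Hence $H(G)=H_0+\HI(G)$ is self-adjoint on $\scrD(H_0)$ and bounded from below.

For $p\in\RR$, the functions describing the interaction without ultraviolet cutoff are
\[
G^{(1)}_\infty(k,q)=\frac{h^{(1)}(k,q)}{\wb(q)^p}\,g(k-q),\qquad
G^{(2)}_\infty(k,q)=\frac{h^{(2)}(k,q)}{\wb(q)^p}\,g(k+q).
\]
They need not be square integrable. For $\Lambda>0$ we set
\begin{equation}\label{cutoff}
G_\Lambda(k,q)=\chi(k/\Lambda)\chi(q/\Lambda)\,G_\infty(k,q),\qquad H_\Lambda=H(G_\Lambda).
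\end{equation}
The assumptions are those of \cite{AM2}.

\begin{Hypothesis}[Couplings and spatial cutoff]\label{hyp-h}
The functions $h^{(1)}$, $h^{(2)}$ and $g$ are measurable and bounded, and $g$ vanishes outside the unit ball.
\end{Hypothesis}

\begin{Hypothesis}[UV cutoff]\label{hyp-chi}
The function $\chi\colon\RR^d\to[0,1]$ is measurable, compactly supported and continuous at the origin, and $\chi(0)=1$.
\end{Hypothesis}

\subsection{Ultraviolet renormalization, the main result}

The following is \cite[Theorem~1.6]{AM2}.

\begin{Th}[Removal of the UV cutoff]\label{MainTh}
Assume Hypotheses~\ref{hyp-h} and~\ref{hyp-chi}, let $p>\frac d2-1$, and put $E_\Lambda=\inf\sigma(H_\Lambda)$. As $\Lambda\to\infty$, the operators $H_\Lambda-E_\Lambda$ converge in the norm resolvent sense to a self-adjoint operator $H\geq0$. The limit is the same for all $\chi$.
\end{Th}

We derive it from a Lipschitz estimate, Theorem~\ref{thm-Lip}, which also gives a rate of convergence. No result of \cite{AM1,AM2} is used. On the way to Theorem~\ref{MainTh}, the proof in \cite{AM2} produces explicit perturbative counter-terms and a series for the limiting resolvent. Our argument bypasses these objects and does not recover them.

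\subsection{Outline of the paper}

Section~\ref{Sec-Gap} contains the abstract estimates for a single step. In Section~\ref{Sec-Shells} we choose the shells and check that the estimates apply to them. Section~\ref{Sec-Proof} iterates the step and proves Theorem~\ref{MainTh}. Two standard facts are proved in Appendix~\ref{App}.

\subsection{Miscellaneous notation}

All Hilbert spaces are separable. If $A$ is self-adjoint and bounded from below, we write
\[
\widehat A=A-\inf\sigma(A).
\]
For $\mu>0$ and self-adjoint operators $A,A'$ on the same space, with spectra in $(-\mu,\infty)$, we use the distance
\[
D_\mu(A,A')=\sup_{\lambda\geq\mu}\ \lambda\,\bigl\|(A+\lambda)^{-1}-(A'+\lambda)^{-1}\bigr\|.
\]
For $s\geq0$ and a pair of measurable functions $G=(G^{(1)},G^{(2)})$, we put
\[
\|G\|_s=\sum_{j=1}^2\Bigl(\int\frac{|G^{(j)}(k,q)|^2}{(1+|q|)^{2s}}\,dk\,dq\Bigr)^{1/2}.
\]
For a measurable set $S\subset\RR^d$, we write $\one_SG$ for $G$ multiplied by the indicator function of $\{q\in S\}$, and $N_S=\int_S\cb(q)\ab(q)\,dq$ for the number of bosons with momentum in $S$.

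\section{Gapped Operators and their Resolvents}\label{Sec-Gap}

\subsection{Changing the scale}

\begin{Def}
Let $\gamma>0$. A self-adjoint operator $L$ is \emph{$\gamma$-gapped} if $0$ is a simple eigenvalue of $L$ and $\sigma(L)\subset\{0\}\cup[\gamma,\infty)$.
\end{Def}

For general non-negative operators, passing from $D_\mu$ to $D_\nu$ with $\nu<\mu$ may cost a factor of order $\mu/\nu$. For gapped operators the cost is bounded.

\begin{lem}[Change of scale]\label{lem-scale}
If $L$ and $L'$ are $\gamma$-gapped operators on the same space, then
\[
\forall\nu>0:\qquad D_\nu(L,L')\leq2000\,D_{4\gamma}(L,L').
\]
\end{lem}

\begin{proof}
Only the values $0<\lambda<4\gamma$ in the supremum need to be considered. Put $t=\lambda/(4\gamma)\in(0,1)$ and
\[
Y=4\gamma(L+4\gamma)^{-1},\qquad Y'=4\gamma(L'+4\gamma)^{-1},\qquad f(z)=\frac{1-z}{1-(1-t)z}.
\]
Then $f(Y)=1-\lambda(L+\lambda)^{-1}$, and likewise for $Y'$. The function $f$ is holomorphic near the closed unit disc, and the spectra of $Y$ and $Y'$ lie in $[0,\frac45]\cup\{1\}$. For $y$ in this set,
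\[
f(y)=\frac1{2\pi i}\oint_{|z|=9/10}\frac{f(z)}{z-y}\,dz .
\]
Indeed, this is Cauchy's formula if $y\leq\frac45$, and both sides vanish if $y=1$. By the spectral theorem and the resolvent identity,
\[
f(Y)-f(Y')=\frac1{2\pi i}\oint_{|z|=9/10}f(z)\,(z-Y)^{-1}(Y-Y')(z-Y')^{-1}\,dz .
\]
On the circle we have $|f|\leq19$, and both resolvents have norm at most $10$. Hence $\|f(Y)-f(Y')\|\leq1710\,\|Y-Y'\|\leq1710\,D_{4\gamma}(L,L')$.
\end{proof}

\subsection{Adding one shell}\label{subsec-step}

Fix $\mu>0$. Let $L$ and $F$ be self-adjoint operators on Hilbert spaces $\scrK$ and $\scrS$, respectively, with $\inf\sigma(L)=\inf\sigma(F)=0$. In the application, $L$ describes the shells already added and $F$ is the free energy of the new shell. On $\scrK\otimes\scrS$ put
\[
K=L\otimes1+1\otimes F .
\]
For a symmetric operator $W$ with domain $\scrD((1\otimes F)^{1/2})$, define
\[
[W]_\mu=\mu^{-1/2}\bigl\|W(1\otimes F+\mu)^{-1/2}\bigr\|,
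\]
and suppose that this is finite. The operators $1\otimes F$ and $K$ commute, and $0\leq1\otimes F\leq K$. Therefore $\|W\psi\|\leq[W]_\mu\,\mu^{1/2}\|(K+\mu)^{1/2}\psi\|$ for $\psi\in\scrD(K)$, which implies
\begin{align}
\bigl\|W(K+\lambda)^{-1}\bigr\|&\leq[W]_\mu&&\text{for }\lambda\geq\mu,\label{opbound}\\
\bigl|\langle\psi\,|\,W\psi\rangle\bigr|&\leq[W]_\mu\,\langle\psi\,|\,(K+\mu)\psi\rangle&&\text{for }\psi\in\scrD(K).\label{formbound}
\end{align}

\begin{lem}[Persistence of the gap]\label{lem-gap}
Suppose $[W]_\mu\leq\frac16$ and let $A=K+W$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{gap1} $A$ is self-adjoint on $\scrD(K)$, and $|\inf\sigma(A)|\leq\mu/6$.
\item\label{gap2} If $L$ and $F$ are $\mu$-gapped, then $\widehat A$ is $\frac\mu2$-gapped.
\end{enumerate}
\end{lem}

\begin{proof}
Self-adjointness follows from \eqref{opbound} and the Kato--Rellich theorem. By \eqref{formbound},
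\[
\tfrac56K-\tfrac16\mu\leq A\leq\tfrac76K+\tfrac16\mu .
\]
Since $\inf\sigma(K)=0$, this proves \ref{gap1}. In case \ref{gap2}, $K$ is $\mu$-gapped, so $\langle\psi\,|\,A\psi\rangle\geq\frac23\mu\|\psi\|^2$ for all $\psi\in\scrD(K)$ orthogonal to the ground state of $K$. The spectral subspace of $A$ for $(-\infty,\frac23\mu)$ thus has dimension at most one. By \ref{gap1}, $\inf\sigma(A)$ is then a simple eigenvalue, at distance at least $\frac23\mu-\frac16\mu=\frac12\mu$ from the rest of the spectrum.
\end{proof}

We now compare two such constructions that share $F$ and $\mu$. No gap is needed here.

\begin{Prop}[Comparison]\label{prop-step}
Let $(L,W)$ and $(L',W')$ be as above, with $[W]_\mu,[W']_\mu\leq\frac16$. Put $K'=L'\otimes1+1\otimes F$, $A=K+W$ and $A'=K'+W'$. Then
\[
D_{2\mu}\bigl(\widehat A,\widehat{A'}\bigr)\leq8\,\bigl(D_\mu(L,L')+[W-W']_\mu\bigr).
\]
\end{Prop}

\begin{proof}
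\emph{Step I:} The free shell. Let $\lambda\geq\mu$, $R=(K+\lambda)^{-1}$ and $R'=(K'+\lambda)^{-1}$. In a spectral representation of $F$, the operator $R-R'$ is a direct integral of the operators $(L+x+\lambda)^{-1}-(L'+x+\lambda)^{-1}$ with $x\geq0$. Hence
\begin{equation}\label{step1}
\lambda\|R-R'\|\leq\sup_{x\geq0}\frac{\lambda}{\lambda+x}\,D_\mu(L,L')=D_\mu(L,L').
\end{equation}

\emph{Step II:} The interaction. By \eqref{opbound}, the operators $X=WR$ and $X'=W'R'$ have norm at most $\frac16$. We have $(A'+\lambda)^{-1}=R'(1+X')^{-1}$. The same formula for $A$ gives, on taking adjoints, $(A+\lambda)^{-1}=(1+X^*)^{-1}R$. Since $W$ is symmetric, $X^*R'=RWR'$, and so
\begin{align*}
&(A+\lambda)^{-1}-(A'+\lambda)^{-1}\\
&\qquad=(1+X^*)^{-1}\bigl\{R(1+X')-(1+X^*)R'\bigr\}(1+X')^{-1}\\
&\qquad=(1+X^*)^{-1}\bigl\{R-R'+R(W'-W)R'\bigr\}(1+X')^{-1}.
\end{align*}
The outer factors have norm at most $\frac65$. Using \eqref{step1}, $\lambda\|R\|\leq1$, and \eqref{opbound} for $W'-W$ and $K'$, we obtain
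\begin{equation}\label{step2}
D_\mu(A,A')\leq2\,\bigl(D_\mu(L,L')+[W-W']_\mu\bigr).
\end{equation}

\emph{Step III:} The ground state energies. Let $e=\inf\sigma(A)$ and $e'=\inf\sigma(A')$. By symmetry we may assume $e\leq e'$. Let now $\lambda\geq2\mu$ and $\tau=\lambda-e$. Then $\widehat A+\lambda=A+\tau$, and $\tau\geq\lambda/2\geq\mu$ by Lemma~\ref{lem-gap}~\ref{gap1}. Since $A'+\tau=\widehat{A'}+\lambda+(e'-e)$, the spectral theorem gives
\begin{align*}
\bigl\|(A'+\tau)^{-1}-(\widehat{A'}+\lambda)^{-1}\bigr\|
&=\frac1\lambda-\frac1{\lambda+e'-e}\\
&=\bigl\|(A+\tau)^{-1}\bigr\|-\bigl\|(A'+\tau)^{-1}\bigr\|\\
&\leq\bigl\|(A+\tau)^{-1}-(A'+\tau)^{-1}\bigr\|.
\end{align*}
By the triangle inequality,
\[
\lambda\bigl\|(\widehat A+\lambda)^{-1}-(\widehat{A'}+\lambda)^{-1}\bigr\|
\leq2\lambda\bigl\|(A+\tau)^{-1}-(A'+\tau)^{-1}\bigr\|\leq4\,D_\mu(A,A').
\]
Together with \eqref{step2}, this is the claim.
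\end{proof}

\section{The Momentum Shell Decomposition}\label{Sec-Shells}

Besides a bound on their size, we need only one property of the kernels.

\begin{Def}
A kernel is \emph{admissible} if it has bounded support and vanishes for $|k|<|q|-1$.
\end{Def}

\subsection{Factorization of the Fock space}

For measurable sets $Q,P\subset\RR^d$, let
\[
\scrH(Q,P)=\scrF_{\mathrm b}\bigl(L^2(Q)\bigr)\otimes\scrF_{\mathrm f}\bigl(L^2(P)\bigr),
\]
and let $H_0(Q,P)$ be the free Hamiltonian on this space. It is non-negative and annihilates the vacuum. It is $\gamma$-gapped if all momenta in $Q\cup P$ have modulus at least $\gamma$. If a kernel $G$ vanishes outside $P\times Q$, then \eqref{interaction} defines an operator on $\scrH(Q,P)$, again denoted by $\HI(G)$.

We use the exponential law for Fock spaces \cite[Chapter~3]{DG}. For disjoint unions $Q=Q'\cup Q''$ and $P=P'\cup P''$, there is a unitary identification
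\[
\scrH(Q,P)=\scrH(Q',P')\otimes\scrH(Q'',P'')
\]
that maps the vacuum to the product of the vacua, and under which
\begin{equation}\label{explaw}
\begin{aligned}
\ab(u'\oplus u'')&=\ab(u')\otimes1+1\otimes\ab(u''),\\
\af(v'\oplus v'')&=\af(v')\otimes1+(-1)^{N_{\mathrm f}}\otimes\af(v''),\\
H_0(Q,P)&=H_0(Q',P')\otimes1+1\otimes H_0(Q'',P'').
\end{aligned}
\end{equation}
Here $\ab(\cdot)$ and $\af(\cdot)$ are the smeared annihilation operators, $u'\oplus u''\in L^2(Q')\oplus L^2(Q'')$, $v'\oplus v''\in L^2(P')\oplus L^2(P'')$, and $N_{\mathrm f}$ is the fermion number operator. The fermion operators of the first factor carry no sign. We will always put the high momenta in that factor.

\subsection{The shells}

Fix $0<s<1$ and $M>0$, and let $C_1=8\cdot2000$. We choose, in this order,
\begin{itemize}
\item $\rho=(2C_1)^{1/(1-s)}$;
\item $\kappa\geq1$ so large that $24M\rho^s\kappa^{s-1}\leq1$, and $\mu_n=\kappa\rho^n$ for $n\geq1$;
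\item $\mu_0\geq\mb$ so large that $24M\mu_1^s(\mb\mu_0)^{-1/2}\leq1$.
\end{itemize}
Note that $\mu_1\geq2$ and $\mu_{n+1}\geq2\mu_n$ for $n\geq1$. The number $\mu_0$ is not part of the geometric sequence. It is the energy scale at which the interaction of the remaining low momenta is small.

Let $Q_0=P_0=\RR^d$, and for $n\geq1$ let
\[
Q_n=\{q\in\RR^d\mid|q|\geq\mu_n+1\},\qquad P_n=\{k\in\RR^d\mid|k|\geq\mu_n\}.
\]
For $n\geq0$ put $S_n=Q_n\setminus Q_{n+1}$ and
\[
\scrH_n=\scrH(Q_n,P_n),\qquad\scrS_n=\scrH(S_n,P_n\setminus P_{n+1}),\qquad F_n=H_0(S_n,P_n\setminus P_{n+1}).
\]
Thus $\scrH_0=\scrH$ and $\scrH_n=\scrH_{n+1}\otimes\scrS_n$, and $F_n$ is $\mu_n$-gapped for $n\geq1$.

If $G$ is admissible, then $\one_{Q_n}G$ vanishes outside $P_n\times Q_n$. We may therefore define operators on $\scrH_n$ by
\[
H_n(G)=H_0(Q_n,P_n)+\HI(\one_{Q_n}G),\qquad W_n(G)=\HI(\one_{S_n}G).
\]
By Lemma~\ref{lem-basic}, $H_n(G)$ is self-adjoint on the domain of $H_0(Q_n,P_n)$ and bounded from below. For $n=0$ it is the full Hamiltonian $H(G)$. The operator $W_n(G)$ may act on both factors of $\scrH_{n+1}\otimes\scrS_n$, as Subsection~\ref{subsec-step} allows. Below, $[\,\cdot\,]_{\mu_n}$ is taken with $F=F_n$.

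\begin{lem}[The shell recursion]\label{lem-shell}
Let $G$ be admissible and $n\geq0$. Then
\begin{equation}\label{Wbound}
[W_n(G)]_{\mu_n}\leq(2C_1)^{-n}\,\frac{\|G\|_s}{6M}.
\end{equation}
If $\|G\|_s\leq M$, then moreover
\begin{equation}\label{recursion}
H_n(G)=H_{n+1}(G)\otimes1+1\otimes F_n+W_n(G).
\end{equation}
\end{lem}

\begin{proof}
On $S_n$ we have $1+|q|\leq\mu_{n+1}+2\leq2\mu_{n+1}$, so $\|\one_{S_n}G\|_0\leq2\mu_{n+1}^s\|G\|_s$. Let $m_0=\mb$, and $m_n=\mu_n$ for $n\geq1$. Then $\wb\geq m_n$ on $S_n$ and $\mu_n\geq m_n$, whence
\[
m_n(N_{S_n}+1)\leq1\otimes F_n+\mu_n .
\]
Lemma~\ref{lem-basic} now gives
\[
[W_n(G)]_{\mu_n}\leq4\mu_{n+1}^s(m_n\mu_n)^{-1/2}\|G\|_s .
\]
For $n=0$ this implies \eqref{Wbound} by the choice of $\mu_0$. For $n\geq1$ the coefficient equals $4\rho^s\kappa^{s-1}\rho^{-(1-s)n}$, and \eqref{Wbound} follows from the choices of $\rho$ and $\kappa$.

For \eqref{recursion}, write $\one_{Q_n}G=\one_{Q_{n+1}}G+\one_{S_n}G$. The first summand vanishes outside $P_{n+1}\times Q_{n+1}$, so by \eqref{explaw} its interaction acts on $\scrH_n$ as $\HI(\one_{Q_{n+1}}G)\otimes1$. Thus \eqref{recursion} holds on the algebraic tensor product of $\scrD(H_0(Q_{n+1},P_{n+1}))$ and $\scrD(F_n)$. This space is a core for $H_0(Q_n,P_n)$, and hence for $H_n(G)$. The right-hand side of \eqref{recursion} is self-adjoint by \eqref{Wbound} and Lemma~\ref{lem-gap}~\ref{gap1}, applied with $L=\widehat{H_{n+1}(G)}$. The two operators are therefore equal.
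\end{proof}

\section{Proof of Theorem \ref{MainTh}}\label{Sec-Proof}

We first prove an estimate that does not depend on the size of the supports of the kernels.

\begin{Th}[Lipschitz estimate]\label{thm-Lip}
Let $0<s<1$ and $M>0$. There is a $\lambda_0>0$, depending only on $s$, $M$ and $\mb$, such that
\[
D_{\lambda_0}\bigl(\widehat{H(G)},\widehat{H(G')}\bigr)\leq\frac3M\,\|G-G'\|_s
\]
for all admissible kernels $G,G'$ with $\|G\|_s,\|G'\|_s\leq M$.
\end{Th}

\begin{proof}
Take the shells of Section~\ref{Sec-Shells} and $\lambda_0=2\mu_0$. Abbreviate
\[
L_n=\widehat{H_n(G)},\qquad L_n'=\widehat{H_n(G')},\qquad\delta_n=D_{2\mu_n}(L_n,L_n').
\]
Adding a constant to $A$ does not change $\widehat A$. So by \eqref{recursion},
\[
L_n=\widehat{A_n},\qquad\text{where}\quad A_n=L_{n+1}\otimes1+1\otimes F_n+W_n(G),
\]
and $[W_n(G)]_{\mu_n}\leq\frac16$ by \eqref{Wbound}. The same holds for $G'$. We are thus in the setting of Subsection~\ref{subsec-step}, with $\mu=\mu_n$.

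Choose $J\geq1$ so large that $\one_{Q_J}G=\one_{Q_J}G'=0$. Then $L_J=L_J'=H_0(Q_J,P_J)$. This operator is $\mu_J$-gapped, and $\delta_J=0$.

\emph{Step I:} For $1\leq n\leq J$, the operators $L_n$ and $L_n'$ are $\frac12\mu_n$-gapped. We have just seen this for $n=J$. Let $1\leq n<J$ and assume it for $n+1$. Since $\frac12\mu_{n+1}\geq\mu_n$, the operators $L_{n+1}$, $L_{n+1}'$ and $F_n$ are all $\mu_n$-gapped, and Lemma~\ref{lem-gap}~\ref{gap2} gives the claim for $n$.

\emph{Step II:} Let $0\leq n<J$. By Step I and Lemma~\ref{lem-scale} with $\gamma=\frac12\mu_{n+1}$,
\[
D_{\mu_n}(L_{n+1},L_{n+1}')\leq2000\,\delta_{n+1}.
\]
We insert this in Proposition~\ref{prop-step} and apply \eqref{Wbound} to $W_n(G)-W_n(G')=W_n(G-G')$. The result is
\[
\delta_n\leq C_1\delta_{n+1}+\frac4{3M}(2C_1)^{-n}\|G-G'\|_s .
\]
Multiply by $C_1^n$ and sum over $0\leq n<J$. Since $\delta_J=0$, we get
\[
\delta_0\leq\frac4{3M}\sum_{n=0}^{J-1}2^{-n}\,\|G-G'\|_s\leq\frac3M\,\|G-G'\|_s .\qedhere
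\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
Since $p>\frac d2-1$, we can pick $s\in(0,1)$ with $s+p>\frac d2$. Integrating first over $k$, we find
\[
\|G_\infty\|_s\leq\bigl(\|h^{(1)}\|_\infty+\|h^{(2)}\|_\infty\bigr)\|g\|_{L^2}\Bigl(\int\frac{dq}{(1+|q|)^{2s}\,\wb(q)^{2p}}\Bigr)^{1/2}<\infty .
\]
Let $M=\|G_\infty\|_s+1$ and let $\lambda_0$ be given by Theorem~\ref{thm-Lip}. Neither depends on $\chi$.

The kernels $G_\Lambda$ are bounded and have bounded support. They are admissible, because $g(k\pm q)\neq0$ implies $|k|\geq|q|-1$. By Hypothesis~\ref{hyp-chi}, $|G^{(j)}_\Lambda|\leq|G^{(j)}_\infty|$ and $G_\Lambda\to G_\infty$ pointwise. Hence $\|G_\Lambda\|_s\leq M$, and $\|G_\Lambda-G_\infty\|_s\to0$ by dominated convergence. Theorem~\ref{thm-Lip} gives
\begin{equation}\label{Cauchy}
D_{\lambda_0}\bigl(H_\Lambda-E_\Lambda,H_{\Lambda'}-E_{\Lambda'}\bigr)\leq\frac3M\,\|G_\Lambda-G_{\Lambda'}\|_s\longrightarrow0
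\end{equation}
as $\Lambda,\Lambda'\to\infty$. By Lemma~\ref{lem-limit}, $H_\Lambda-E_\Lambda$ converges in the norm resolvent sense to a self-adjoint operator $H\geq0$.

Finally, let $\widetilde G_\Lambda$ be the kernels built from a second cutoff function, and let $\widetilde H$ be the corresponding limit. Then $\|G_\Lambda-\widetilde G_\Lambda\|_s\to0$, since both families tend to $G_\infty$. Applying Theorem~\ref{thm-Lip} to $G_\Lambda$ and $\widetilde G_\Lambda$ and letting $\Lambda\to\infty$, we get $(H+\lambda_0)^{-1}=(\widetilde H+\lambda_0)^{-1}$. Thus $H=\widetilde H$.
\end{proof}

\begin{rk}
Suppose $\chi=1$ near the origin. Then there is a $c>0$ such that, for large $\Lambda$, $G_\Lambda=G_\infty$ on $\{|q|\leq c\Lambda\}$. Letting $\Lambda'\to\infty$ in \eqref{Cauchy}, we obtain the rate
\[
\bigl\|(H_\Lambda-E_\Lambda+\lambda_0)^{-1}-(H+\lambda_0)^{-1}\bigr\|=O\bigl(\Lambda^{\frac d2-p-s}\bigr).
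\]
Here $s<1$ may be taken arbitrarily close to $1$, with $\lambda_0$ depending on $s$.
\end{rk}

\appendix

\section{Useful Estimates}\label{App}

The first lemma is a variant of the standard bound used in \cite{AM1} to define the Hamiltonian with cutoff.

\begin{lem}\label{lem-basic}
Let $S\subset Q$ and $P$ be measurable subsets of $\RR^d$, and let $G$ be a kernel vanishing outside $P\times S$. Then $\HI(G)$ extends from the finite particle vectors of $\scrH(Q,P)$ to a symmetric operator on $\scrD(N_S^{1/2})$, and
\[
\|\HI(G)\psi\|\leq2\|G\|_0\,\bigl\|(N_S+1)^{1/2}\psi\bigr\|.
\]
In particular, $\HI(G)$ is infinitesimally bounded with respect to $H_0(Q,P)$.
\end{lem}

\begin{proof}
Put
\[
B(q)=\int\Bigl(G^{(1)}(k,q)\cf(k)+\overline{G^{(2)}(k,q)}\af(k)\Bigr)\,dk,\qquad T=\int_SB(q)\ab(q)\,dq .
\]
The anti-commutation relations give $\|B(q)\|\leq\|G^{(1)}(\cdot,q)\|_{L^2}+\|G^{(2)}(\cdot,q)\|_{L^2}$. By the Cauchy--Schwarz inequality, for a finite particle vector $\psi$,
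\[
\|T\psi\|\leq\int_S\|B(q)\|\,\|\ab(q)\psi\|\,dq\leq\|G\|_0\,\|N_S^{1/2}\psi\|.
\]
Thus $T$ maps the eigenspace $\{N_S=j+1\}$ into $\{N_S=j\}$ with norm at most $\|G\|_0\sqrt{j+1}$. Its adjoint maps $\{N_S=j\}$ into $\{N_S=j+1\}$ with the same bound. As these eigenspaces are orthogonal, $\|T^*\psi\|\leq\|G\|_0\|(N_S+1)^{1/2}\psi\|$. On finite particle vectors $\HI(G)=T+T^*$, which proves the estimate there. These vectors form a core for $N_S^{1/2}$, so the estimate and the symmetry extend to its domain. The last claim follows from $\mb N_S\leq H_0(Q,P)$.
\end{proof}

\begin{lem}\label{lem-limit}
Let $\mu>0$, and let $L_\Lambda\geq0$, $\Lambda>0$, be self-adjoint operators with $D_\mu(L_\Lambda,L_{\Lambda'})\to0$ as $\Lambda,\Lambda'\to\infty$. Then there is a self-adjoint operator $H\geq0$ such that $(L_\Lambda-z)^{-1}\to(H-z)^{-1}$ in norm for every $z\in\CC\setminus[0,\infty)$.
\end{lem}

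\begin{proof}
By assumption, $\lambda(L_\Lambda+\lambda)^{-1}$ converges in norm, uniformly in $\lambda\geq\mu$. Call the limit $\lambda R(\lambda)$. For each $\Lambda$ we have $\lambda(L_\Lambda+\lambda)^{-1}\to1$ strongly as $\lambda\to\infty$. By uniformity, $\lambda R(\lambda)\to1$ strongly as well. The resolvent identity passes to the limit:
\[
R(\lambda)=R(\mu)+(\mu-\lambda)R(\lambda)R(\mu).
\]
So $R(\mu)\psi=0$ implies $R(\lambda)\psi=0$ for all $\lambda\geq\mu$, and hence $\psi=0$. Thus $R(\mu)$ is self-adjoint and injective, with $0\leq R(\mu)\leq1/\mu$. Consequently $H=R(\mu)^{-1}-\mu$ is self-adjoint and non-negative.

For $z\notin[0,\infty)$, the function $u(x)=x/(1-(z+\mu)x)$ is continuous on $[0,1/\mu]$. Approximating it uniformly by polynomials, we conclude that $(L_\Lambda-z)^{-1}=u((L_\Lambda+\mu)^{-1})$ converges in norm to $u(R(\mu))=(H-z)^{-1}$.
\end{proof}

\end{document}
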